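\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\X}{\mathcal X}
\newcommand{\W}{\mathcal W}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\Pot}{\mathcal P}
\newcommand{\ud}{\mathrm d}
\newcommand{\nb}{\nabla}
\newcommand{\rd}{\partial}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Xd}{\X_{\mathrm{div}}}
\newcommand{\Ld}{L^4_{\mathrm{div}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Onsager's theorem under a lower Ricci bound]{Onsager's theorem for the Euler equations on singular spaces with Ricci curvature bounded below}
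\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that weak solutions to the Euler equations in the critical class $L^3_tB^{1/3}_{3,3}$ conserve energy on every compact $\RCD(K,N)$ space. This covers Alexandrov spaces and Ricci limit spaces, collapsed or not, and requires no hypothesis on the singular set. We also prove the local energy equality. A localized form of the result contains the theorems of Isett-Oh on smooth compact manifolds.

We regularize only scalar functions. The chain rule for $|v|^2$ is recovered from the chain rule for the components of $v$ by a descending induction on the rank of a family of test vector fields.
\end{abstract}
\maketitle

\section{Introduction}
Let $(M,\mathsf d,\mathfrak m)$ be an $\RCD(K,N)$ space, where $K\in\R$, $N<\infty$ and $\mathfrak m$ has full support, and let $I\subseteq\R$ be an open interval. We study the \emph{incompressible Euler equations}
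\begin{equation}\label{eq:E}\tag{E}
\rd_tv+\dv(v\otimes v)=-\nb p,\qquad \dv v=0
\end{equation}
on $I\times M$, interpreted through the calculus of Gigli \cite{Gi}. The condition $\RCD(K,N)$ says, in a synthetic sense, that $M$ is Riemannian with Ricci curvature at least $K$ and dimension at most $N$. It holds for complete manifolds with these bounds, for their measured Gromov-Hausdorff limits, and for finite-dimensional Alexandrov spaces \cite{Pe,ZZ}, such as convex bodies and their boundaries. The singular points of $M$ may be dense. In this note we prove the positive direction of \emph{Onsager's conjecture} in this setting, at the critical exponent.

Onsager \cite{On} predicted that $1/3$ is the threshold of regularity for conservation of energy. In flat space, following work of Eyink \cite{Ey}, conservation above the threshold was proved by Constantin-E-Titi \cite{CET}. Duchon-Robert \cite{DR} gave a local form of the argument, and Cheskidov-Constantin-Friedlander-Shvydkoy \cite{CCFS} reached the critical class $L^3_tB^{1/3}_{3,c(\N)}$. Isett \cite{Is} showed that conservation fails on $\mathbb T^3$ for every H\"older exponent below $1/3$.

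The closest earlier work is that of Isett-Oh \cite{IO}, who used the Hodge heat flow to carry the result of \cite{CCFS} to smooth closed manifolds. Huynh \cite{Hu1,Hu2} developed their method on smooth compact manifolds with boundary; for Euclidean domains see \cite{BTW,DN}. We are not aware of an earlier result on $\RCD$ or Alexandrov spaces.

The proof in \cite{IO} uses a bound on the full curvature tensor twice: in the equation for the nonlinear commutator, and in the $L^3$ estimates for the covariant derivative of the heat flow. Under a lower curvature bound the Bochner inequality still controls covariant derivatives in $L^2$, but uniform Hessian estimates in $L^3$ fail already on surfaces \cite{DPNZ}. A further difficulty is that we know of no smoothing operator on vector fields which almost commutes with transport in this generality. The related problem of parallel transport along Sobolev flows is treated by Caputo-Gigli-Pasqualetto \cite{CGP} under a non-collapsing assumption.

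Our proof has three ingredients.
\begin{enumerate}
\item The space $B^{1/3}_{3,3}$ is a real interpolation space between $L^4$ and $W^{1,2}$. Each cubic expression can therefore be estimated with one factor in $W^{1,2}$ and two in $L^4$, and covariant derivatives are needed only in $L^2$. On the torus, multilinear interpolation was applied to the pressure by Colombo-De Rosa-Forcella \cite{CDF}.
\item These are also the exponents in the scalar commutator estimate of Ambrosio-Trevisan \cite{AT}. Interpolating that estimate gives a renormalization theorem, in the sense of DiPerna-Lions \cite{DL}, for the components $v\cdot\phi_j$ along test fields $\phi_j$.
\item The test fields may become linearly dependent, and there $|v|^2$ is not a smooth function of the components. We show that if the chain rule for $v$ holds wherever $m+1$ test fields are independent, then it holds wherever $m$ of them are. This step is the main new point. It uses no information about the size or structure of the degenerate set.
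\end{enumerate}

\subsection{Statement of the main results}
We identify vector fields with $1$-forms. Let $W$ be Gigli's space $H^{1,2}_{\mathrm H}$, the form domain of the Hodge Laplacian $\Delta_{\mathrm H}\le0$, with
\[
\|u\|_W^2=\|u\|_{L^2}^2+\|\ud u\|_{L^2}^2+\|\dv u\|_{L^2}^2.
\]
Our \emph{test fields} are the elements of
\[
\T:=\{\phi\in W:\ |\phi|,\ |\ud\phi|,\ \dv\phi\in L^\infty\}.
\]
For an open set $\Omega\subseteq M$, a \emph{cut-off in} $I\times\Omega$ is a finite sum of products $c(t)\xi(x)$ of Lipschitz functions with compact support in $I$ and in $\Omega$.

\begin{definition}[Weak solution]\label{def:weak}
A pair $(v,p)\in L^2_\loc(I\times M)\times L^1_\loc(I\times M)$ is a \emph{weak solution} to \eqref{eq:E} if $\iint v\cdot\nb\zeta=0$ for every cut-off $\zeta$, and
\begin{equation}\label{eq:weak}
\iint v\cdot\rd_t\omega+v\cdot\nb_v\omega+p\dv\omega=0
\end{equation}
whenever $\omega=\zeta\phi$, where $\zeta$ is a cut-off, $\phi\in\T$, and $|v|^2|\nb\omega|$ is integrable.
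\end{definition}

The integrability is automatic in all of our theorems. On a smooth manifold, and for $v\in L^3_\loc$, this is the usual distributional notion. Indeed, such an $\omega$ can be approximated in $W^{1,3}$ by smooth fields with uniformly bounded divergence.

Following \cite{IO}, we measure regularity with the Hodge heat flow $H_s:=e^{s\Delta_{\mathrm H}}$.

\begin{definition}\label{def:besov}
The space $B^{1/3}_{3,3}(M)$ consists of the vector fields $u\in L^3(M)$ with
\[
\|u\|_{B^{1/3}_{3,3}}^3:=\|u\|_{L^3}^3+\sum_{k\ge1}2^{k/2}\|u-H_{2^{-k}}u\|_{L^3}^3<\infty.
\]
\end{definition}

For instance, it contains every $u\in L^3$ with $\|u-H_su\|_{L^3}=O(s^{\alpha/2})$ for some $\alpha>1/3$.

\begin{theorem}[Onsager's theorem on singular spaces, simple version]\label{thm:simple}
Let $M$ be a compact $\RCD(K,N)$ space. Let $(v,p)$ be a weak solution with $v\in L^3_t(I;B^{1/3}_{3,3}(M))\cap C_t(I;L^2(M))$. Then
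\begin{equation}\label{eq:energy}
\frac12\int_M|v(t_1)|^2\,\ud\mathfrak m=\frac12\int_M|v(t_2)|^2\,\ud\mathfrak m\qquad\text{for all }t_1,t_2\in I.
\end{equation}
\end{theorem}

The next proposition identifies the function space. In particular, $B^{1/3}_{3,3}(M)$ always contains $W\cap L^4$, however singular $M$ is.

\begin{proposition}\label{prop:besov}
On every $\RCD(K,N)$ space, with equivalent norms,
\[
B^{1/3}_{3,3}(M)=(L^4(M),W)_{1/3,3},\qquad L^3(\R;B^{1/3}_{3,3}(M))=(L^4(\R\times M),L^2(\R;W))_{1/3,3}.
\]
On a smooth closed manifold, $B^{1/3}_{3,3}$ is the classical Besov space. Hence it contains $C^\alpha$ for $\alpha>1/3$ and the Bessel potential space $W^{\alpha,3}$ for $\alpha\ge1/3$.
\end{proposition}

The proof of Theorem \ref{thm:simple} is local, so near smooth points we may allow the larger space $B^{1/3}_{3,c(\N)}$. On $\R^d$ this is the closure of $C_c^\infty$ in $(L^3,W^{1,3})_{1/3,\infty}$. We call $v$ \emph{Onsager regular at} $x\in M$ if there is a compactly supported Lipschitz function $\xi$, equal to $1$ near $x$, for which one of the following holds:
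\begin{itemize}
\item[(a)] $\xi v\in L^3_t(I;B^{1/3}_{3,3}(M))$;
\item[(b)] $\supp\xi$ lies in a chart in which $M$ is a smooth Riemannian manifold without boundary, $\mathfrak m$ is its volume, and the components of $\xi v$ belong to $L^3_t(I;B^{1/3}_{3,c(\N)})$.
\end{itemize}

\begin{theorem}[Onsager's theorem on singular spaces, general version]\label{thm:main}
Let $M$ be an $\RCD(K,N)$ space, and let $(v,p)$ be a weak solution with $v$ Onsager regular at every point.
\begin{enumerate}
\item If $p\in L^{3/2}_\loc(I\times M)$, then for every cut-off $\zeta$
\begin{equation}\label{eq:local}
\iint\frac{|v|^2}2\,\rd_t\zeta+\Big(\frac{|v|^2}2+p\Big)v\cdot\nb\zeta=0.
\end{equation}
If also $(|v|^2+|p|)|v|\in L^1(I\times M)$ and $v\in C_t(I;L^2(M))$, then \eqref{eq:energy} holds.
\item If $M$ is compact, then $p$ minus its spatial mean belongs to $L^{3/2}_\loc(I\times M)$. Consequently \eqref{eq:local} holds with this pressure, and \eqref{eq:energy} holds if $v\in C_t(I;L^2(M))$.
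\end{enumerate}
\end{theorem}

\begin{remark}
Part (2) contains Theorem \ref{thm:simple}. It also contains the sharp theorem of \cite{IO}, whose hypothesis implies (b) at every point; see Appendix \ref{app:smooth}. Case (b) is handled by the classical argument, and the new content is case (a).
\end{remark}

\begin{remark}
The exponent $1/3$ cannot be lowered, by \cite{Is}. On non-compact spaces some condition at infinity is needed for \eqref{eq:energy}. For example, let $h=\operatorname{Re}z$ on the Poincar\'e disc. Then $\nb h\in W\cap L^\infty$, and $v=c(t)\nb h$, $p=-c'h-|v|^2/2$ solves \eqref{eq:E} for every smooth $c$; compare \cite{CC}.
\end{remark}

\begin{remark}
We do not know whether the summability index $3$ can be relaxed to $c(\N)$ at singular points. Our proof pairs $\nb p$ with nonlinear functions of $v$ which are not divergence-free, and we can define this pairing only for index $3$.
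\end{remark}

\subsection{Outline of the note}
Section \ref{sec:calc} sets up the calculus and the function spaces. Section \ref{sec:abstract} states an abstract chain rule, estimates the pressure, and deduces Theorem \ref{thm:main}. Section \ref{sec:comm} proves the scalar commutator estimate, and Section \ref{sec:rank} proves the chain rule by induction on the rank. Proposition \ref{prop:besov} is proved in Appendix \ref{app:besov}, and smooth points are treated in Appendix \ref{app:smooth}.

\subsection{Notations and conventions}
\begin{itemize}
\item All conclusions are local in time, so we take $I$ bounded and extend by zero outside $I$. The symbols $\iint$ and $\|\cdot\|_q$ refer to $\R\times M$ with the measure $\ud t\,\ud\mathfrak m$.
\item A dot is the pointwise inner product, and $\langle\cdot,\cdot\rangle$ is a duality pairing. We write $D_t=\rd_t+\nb_v$.
\item For scalar functions, $W$ means $W^{1,2}(M)$. For both scalars and vector fields, $\W:=L^2(\R;W)$.
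\item The operators $P_s=e^{s\Delta}$ and $J_s=(1-s\Delta)^{-1}$ act on scalars, in the space variable.
\item We fix a smooth $\rho:\R\to[0,1]$ with $\rho=1$ on $(-\infty,1]$ and $\rho=0$ on $[2,\infty)$.
\end{itemize}

\section{Calculus and function spaces}\label{sec:calc}
We use the following known facts. A \emph{test function} is a bounded Lipschitz $h\in D(\Delta)$ with $\Delta h\in W$.
\begin{itemize}
\item[(F1)] Closed balls are compact. The tangent module has a constant dimension $d\le N$ \cite{BS,GP}, so in a measurable orthonormal frame vector fields are $\R^d$-valued functions. Each ball contains the support of a Lipschitz function $\chi$ with $\Delta\chi\in L^\infty$ which equals $1$ near the center \cite[Lemma 3.1]{MN}.
\item[(F2)] Finite sums $\sum g_i\nb h_i$, with $g_i,h_i$ test functions, are dense in $W$. The usual Leibniz rules and compatibility with the metric hold for them. Every $u\in W$ has a covariant derivative, and $\|\nb u\|_{L^2}\le C\|u\|_W$. If $h\in D(\Delta)$, then $\nb h\in W$, $\ud\nb h=0$, and $\nb^2h$ is symmetric. See \cite[Chapter 3]{Gi}.
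\item[(F3)] We have $|H_su|\le e^{-Ks}P_s|u|$ \cite{Br} and $|\nb P_sh|^2\le C(1+s^{-1})P_s(h^2)$ \cite{AGS}. The second inequality gives
\begin{equation}\label{eq:grad}
\|\nb J_sh\|_{L^q}\le Cs^{-1/2}\|h\|_{L^q}\qquad(2\le q\le\infty,\ 0<s\le1).
\end{equation}
\item[(F4)] For a large constant $\kappa\ge1$, the Riesz transform $\nb(\kappa-\Delta)^{-1/2}$ is bounded on $L^{4/3}$ and $L^4$ \cite[\S5]{JLZ}. Put $G:=(\kappa-\Delta)^{-1}$. By duality, $G\dv$ and $\nb G\dv$ are bounded on $L^4$.
\item[(F5)] If $M$ is compact, $\Delta^{-1}$ is bounded on mean-zero functions in $L^q$ for $2\le q\le\infty$. This follows from the Poincar\'e inequality and the heat kernel bound in \cite{JLZ}.
\end{itemize}

\begin{lemma}\label{lem:calc}
The following statements hold.
\begin{enumerate}
\item $\T$ is dense in $W$. Products and inner products of elements of $W\cap L^\infty$ lie in $W$ and obey the Leibniz rules. Compactly supported Lipschitz functions act boundedly on $W$ and preserve $\T$.
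\item For $u\in W$, both $|u|$ and the truncations $T_Lu:=\rho(|u|^2/L^2)u$ have $W$ norm at most $C\|u\|_W$, uniformly in $L>0$.
\item For $\phi\in\T$, a scalar $g\in W$ and a vector field $u\in W$,
\begin{equation}\label{eq:hardy}
\|g\phi\|_W+\|g\nb\phi\|_{L^2}\le C_\phi\|g\|_W,\qquad\|u\cdot\phi\|_W\le C_\phi\|u\|_W.
\end{equation}
\item For vector fields $a,b,u\in W\cap L^4$, and likewise when $a,u$ are scalars,
\begin{equation}\label{eq:ibp}
\int_M\nb_bu\cdot a+u\cdot\nb_ba+(u\cdot a)\dv b\;\ud\mathfrak m=0.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $h_i$ by $J_sh_i$ in (F2) shows that $\T$ is dense. The rules for $gu$ extend by density to test functions $g$ and all $u\in W$. Approximating $g$ by $J_sg$ extends them to $g,u\in W\cap L^\infty$. For compactly supported Lipschitz $g$ they then extend to all $u\in W$.

For the fields in (F2) we have $|\nb|u|^2|\le2|u||\nb u|$. This gives (2) for these fields, and weak compactness gives it in general. In particular, a bounded element of $W$ is a weak limit in $W$, and a bounded a.e.\ limit, of truncations of such fields. The rule for inner products follows.

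For (3), the bound on $\|g\phi\|_W$ follows from $\ud(g\phi)=\nb g\wedge\phi+g\,\ud\phi$ and $\dv(g\phi)=\nb g\cdot\phi+g\dv\phi$. The identity $g\nb\phi=\nb(g\phi)-\nb g\otimes\phi$ and (F2) then bound $\|g\nb\phi\|_{L^2}$. Taking $g=|u|$ gives the last inequality. These computations are made for bounded $g,u$ and extended by density.

Finally, for bounded $a,u$, \eqref{eq:ibp} is the definition of $\dv b$. In general, $T_La$ and $T_Lu$ converge strongly in $L^4$ and weakly in $W$.
\end{proof}

Let $\Ld$ be the space of vector fields $a$ on $\R\times M$ with $\|a\|_4+\|\dv a\|_4<\infty$. Let $\Pot_0$ be the space of scalars with $\|h\|_4+\|\nb h\|_4<\infty$, and let $\Pot_1=L^2(\R;D(\Delta))$. We define
\[
\X:=(L^4,\W)_{1/3,3},\qquad\Xd:=(\Ld,\W)_{1/3,3},\qquad\Pot:=(\Pot_0,\Pot_1)_{1/3,3}.
\]
The symbol $\X$ is used for both scalars and vector fields. In each case the intersection of the two endpoint spaces is dense. Since $(L^4,L^2)_{1/3,3}=L^3$, we have $\X\subseteq L^3$. For the same reason, $\dv$ maps $\Xd$ to $L^3$, and $\|h\|_3+\|\nb h\|_3\le C\|h\|_\Pot$. Interpolating \eqref{eq:grad} and (F4) with the $L^2$ theory gives
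\begin{equation}\label{eq:G}
\|Gg\|_\Pot\le C\|g\|_3,\qquad\|G\dv u\|_\Pot\le C\|u\|_\X.
\end{equation}
By the power theorem \cite[Theorem 3.11.6]{BL},
\begin{equation}\label{eq:Etau}
\|u\|_\X^3\approx\int_0^\infty E_\tau(u)\,\frac{\ud\tau}\tau,\qquad E_\tau(u):=\inf_{a\in\W}\big(\tau^{-1}\|u-a\|_4^4+\tau\|a\|_\W^2\big).
\end{equation}
Since $E_{\tau'}\ge E_\tau/2$ for $\tau\le\tau'\le2\tau$, it follows that $E_\tau(u)\to0$ as $\tau\to0$ for every $u\in\X$. The space $\X$ is reflexive, because both endpoint spaces are. Therefore
\begin{equation}\label{eq:weakconv}
\text{a bounded sequence in $\X$ which converges in measure converges weakly in $\X$.}
\end{equation}

The next lemma is a special case of multilinear real interpolation; compare \cite{Ja}.

\begin{lemma}\label{lem:tri}
Let $(A_0^i,A_1^i)$, $i=1,2,3$, be Banach couples. Let $T$ be a trilinear form on the spaces $A^i_0\cap A^i_1$ such that
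\[
|T(u_1,u_2,u_3)|\le\|u_i\|_{A^i_1}\prod_{j\ne i}\|u_j\|_{A^j_0}\qquad\text{for each }i.
\]
Then $|T(u_1,u_2,u_3)|\le C\prod_i\|u_i\|_{(A^i_0,A^i_1)_{1/3,3}}$, with an absolute constant $C$.
\end{lemma}

\begin{proof}
By the $J$-method, $u_i$ is a finite sum $\sum_{k\in\mathbb Z}u_{i,k}$ with
\[
\|u_{i,k}\|_{A^i_0}\le2^{-k/3}c_{i,k},\qquad\|u_{i,k}\|_{A^i_1}\le2^{2k/3}c_{i,k},\qquad\|c_i\|_{\ell^3}\le C\|u_i\|_{(A^i_0,A^i_1)_{1/3,3}}.
\]
Estimate the factor with the smallest index in $A_1^i$. This gives
\[
|T(u_{1,k_1},u_{2,k_2},u_{3,k_3})|\le2^{-(\max k_i-\min k_i)/3}c_{1,k_1}c_{2,k_2}c_{3,k_3}.
\]
Sum by H\"older's inequality with $k_2-k_1$ and $k_3-k_1$ fixed, and then sum over these differences.
\end{proof}

\begin{lemma}\label{lem:X}
Let $\phi\in\T$.
\begin{enumerate}
\item The following operations send bounded subsets of $\X$ to bounded subsets of $\X$: multiplication by a cut-off, $g\mapsto g\phi$, $u\mapsto u\cdot\phi$, $u\mapsto|u|$, and composition of finitely many scalars with a Lipschitz function vanishing at $0$. Multiplication of a scalar by a scalar or a vector field is bounded on $\X\cap L^\infty$.
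\item For scalars or vector fields $u_1,u_2,u_3\in\X$,
\begin{equation}\label{eq:hardy3}
\iint|\nb\phi|\,|u_1|\,|u_2|\,|u_3|\le C_\phi\|u_1\|_\X\|u_2\|_\X\|u_3\|_\X.
\end{equation}
\item If $u\in\X$ has compact support and $\dv u\in L^3$, then $u\in\Xd$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first list follows from Lemma \ref{lem:calc} and \eqref{eq:Etau}. If $|u|\le L$, then $|u-T_La|\le C|u-a|$. Thus the approximants in \eqref{eq:Etau} may be taken bounded by $2L$, and multiplying them proves the assertion on products.

For (2), apply Lemma \ref{lem:tri} to the scalar form $\iint|\nb\phi|g_1g_2g_3$. Its hypothesis holds by \eqref{eq:hardy}. Then take $g_i=|u_i|$, and use density and Fatou's lemma.

For (3), write $u=(u+\nb G\dv u)-\nb G(\dv u)$. Since $\dv(u+\nb G\dv u)=\kappa G\dv u$, the operator $1+\nb G\dv$ maps $L^4$ to $\Ld$ and $\W$ to $\W$. The operator $\nb G$ maps $L^4$ to $\Ld$ and $L^2$ to $\W$. By interpolation both terms lie in $\Xd$.
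\end{proof}

\section{Abstract theorem on conservation of energy}\label{sec:abstract}
We isolate the main step as a chain rule for the equation $D_tv=f$.

\begin{theorem}[Chain rule]\label{thm:chain}
Let $\Omega\subseteq M$ be open and $U=I\times\Omega$. Let $v\in\Xd$ satisfy $\dv v=0$ in $U$, and let $f\in\X^*$. Suppose that
\begin{equation}\label{eq:forced}
\iint v\cdot D_t(\zeta\phi)+\langle f,\zeta\phi\rangle=0
\end{equation}
for all cut-offs $\zeta$ in $U$ and all $\phi\in\T$. Then, for all such $\zeta$,
\begin{equation}\label{eq:chain}
\iint\frac{|v|^2}2D_t\zeta+\langle f,\zeta v\rangle=0.
\end{equation}
\end{theorem}

The proof occupies Sections \ref{sec:comm} and \ref{sec:rank}. To apply the theorem we must place the pressure gradient in $\X^*$. The following lemma replaces the Calder\'on-Zygmund inequality for this purpose.

\begin{lemma}\label{lem:hess}
Let $h$ be a finite sum of products $c(t)h_0(x)$, where $c\in C_c^\infty(\R)$ and $h_0$ is a compactly supported Lipschitz function with bounded Laplacian. Then
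\[
\Big|\iint\nb^2h(u,u)\Big|\le C\|u\|_{\Xd}^2\|h\|_\Pot\qquad\text{for all }u\in\Xd.
\]
\end{lemma}

\begin{proof}
Let $a,b\in\Ld\cap\W$, and for the moment let $h$ be any element of $\Pot_0\cap\Pot_1$. By (F2), $|\iint\nb^2h(a,b)|\le C\|a\|_4\|b\|_4\|h\|_{\Pot_1}$. By \eqref{eq:ibp},
\[
\Big|\iint\nb^2h(a,b)\Big|=\Big|\iint\nb h\cdot(\nb_ba+a\dv b)\Big|\le C\|a\|_\W\|b\|_{\Ld}\|h\|_{\Pot_0}.
\]
The form is symmetric in $a,b$, so Lemma \ref{lem:tri} applies. For $h$ as in the statement, $\nb h_0\in\T$. The integral is then continuous in $u\in\X$ by \eqref{eq:hardy3}, with a cut-off as the third factor. The lemma follows by density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Note that $v\in L^3(I\times Q)$ for every compact $Q\subseteq M$.

(1) By a partition of unity it suffices to prove \eqref{eq:local} near each point $x$. Case (b) is in Appendix \ref{app:smooth}. In case (a), Proposition \ref{prop:besov} and Lemma \ref{lem:X}(3) give $\xi v\in\Xd$. Choose $\chi$ as in (F1), supported where $\xi=1$ and equal to $1$ on a ball $\Omega$ about $x$. After shrinking $I$, we have $p\in L^{3/2}(I\times\supp\chi)$.

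Let $g$ be a finite sum of products $c(t)g_0(x)$ with $c\in C_c^\infty(I)$ and $g_0\in L^2\cap L^\infty$, and put $h=Gg$. Then $h$, $\nb h$ and $\Delta h$ are bounded, so we may take $\omega=\nb(\chi h)$ in \eqref{eq:weak}. The time derivative drops out because $\dv v=0$. Using $g=\kappa h-\Delta h$, we find
\[
\iint\chi pg=\iint\nb^2(\chi h)(\xi v,\xi v)+\iint p\,(\kappa\chi h+2\nb\chi\cdot\nb h+h\Delta\chi).
\]
Multiplication by $\chi$ is bounded on $\Pot_0$ and $\Pot_1$. Hence Lemma \ref{lem:hess} gives $|\iint\chi pg|\le C\|Gg\|_\Pot$. By \eqref{eq:G} this extends to all $g\in L^3(I\times M)$, and so
\[
\Big|\iint p\dv u\Big|\le C\|u\|_\X
\]
for every $u\in\X$ with compact support in $I\times\Omega$ and $\dv u\in L^3$. By the Hahn-Banach theorem there is $f\in\X^*$ with $\langle f,u\rangle=\iint p\dv u$ for all such $u$. Theorem \ref{thm:chain} applies to $\xi v$ and $f$. Since $\langle f,\zeta v\rangle=\iint p\,v\cdot\nb\zeta$, we obtain \eqref{eq:local}.

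For the second assertion, take $\zeta=\eta(t)\rho(\mathsf d(x_0,x)/R)$ and let $R\to\infty$. This gives $\iint\eta'|v|^2=0$ for all $\eta\in C_c^\infty(I)$, and \eqref{eq:energy} follows by continuity.

(2) Choose finitely many Lipschitz functions with $\sum\xi_k^2=1$, each supported where one of the functions $\xi$ from (a) or (b) equals $1$. Let $g$ be as above, with each $g_0$ of mean zero, and put $h=\Delta^{-1}g=G(\kappa h-g)$. By (F5) and \eqref{eq:G}, $h$ is of the form required in Lemma \ref{lem:hess}, and $\|h\|_\Pot\le C\|g\|_3$. Taking $\omega=\nb h$ in \eqref{eq:weak} gives
\[
\iint pg=-\sum_k\iint\nb^2h(\xi_kv,\xi_kv).
\]
Terms of type (a) are $O(\|g\|_3)$ by Lemma \ref{lem:hess}. Terms of type (b) are $O(\|g\|_3)$ by the interior $W^{2,3}$ estimate in a smooth chart. By duality, $p$ minus its spatial mean lies in $L^{3/2}(I\times M)$. Subtracting the mean does not affect \eqref{eq:weak}, so part (1) applies.
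\end{proof}

\section{The scalar commutator estimate}\label{sec:comm}
For a vector field $a$, scalars $\theta,\psi$, and $0<s\le1$, define
\[
C_s(a,\theta,\psi):=\iint\theta\,a\cdot\nb J_s\psi+\psi\,a\cdot\nb J_s\theta+\theta\psi\dv a.
\]
For fixed $s$ this form is continuous on $\Xd\times L^3\times L^3$, by \eqref{eq:grad}. The first bound in the proof below is a resolvent version of the estimate in \cite[\S5]{AT}.

\begin{lemma}[Commutator estimate]\label{lem:comm}
If $a\in\Xd$ and $\theta\in\X$, then $C_s(a,\theta,\cdot)\to0$ in $\X^*$ as $s\to0$.
\end{lemma}

\begin{proof}
First let $a\in\Ld\cap\W$ and $\theta,\psi\in L^4\cap\W$. Put $y=J_s\theta$ and $z=J_s\psi$, so that $\nb y,\nb z\in L^4\cap\W$. Substitute $\theta=y-s\Delta y$ and $\psi=z-s\Delta z$ in the first two terms of $C_s$, and apply \eqref{eq:ibp}. This gives
\[
C_s=s\iint\big(\nb_{\nb y}a\cdot\nb z+\nb_{\nb z}a\cdot\nb y\big)+\iint(\theta\psi-yz-s\nb y\cdot\nb z)\dv a.
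\]
By \eqref{eq:grad}, $|C_s|\le C\|a\|_\W\|\theta\|_4\|\psi\|_4$. Integrating by parts in the first term only, we also have
\begin{equation}\label{eq:comm2}
C_s=\iint\psi\,\big[a\cdot\nb J_s\theta+\theta\dv a-J_s(a\cdot\nb\theta+\theta\dv a)\big].
\end{equation}
Thus $|C_s|\le C\|a\|_{\Ld}\|\theta\|_\W\|\psi\|_4$, and the same holds with $\theta$ and $\psi$ exchanged. By Lemma \ref{lem:tri}, $C_s$ is bounded on $\Xd\times\X\times\X$ uniformly in $s$.

It therefore suffices to prove convergence for $a\in\Ld\cap\W$ and $\theta\in L^4\cap\W$. In that case the bracket in \eqref{eq:comm2} tends to zero in $L^{4/3}$. So the functional $C_s(a,\theta,\cdot)$ has norm $o(1)$ on $L^4$ and $O(1)$ on $\W$, and hence norm $o(1)$ on $\X$.
\end{proof}

\begin{lemma}[Scalar chain rule]\label{lem:scalar}
Let $v$ and $U$ be as in Theorem \ref{thm:chain}. Let $\theta_1,\dots,\theta_n\in\X$ be scalars and $g_1,\dots,g_n\in\X^*$. Suppose that $\iint\theta_iD_t\zeta+\langle g_i,\zeta\rangle=0$ for all cut-offs $\zeta$ in $U$. Then, for $F\in C_c^\infty(\R^n)$ and all such $\zeta$,
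\[
\iint F(\theta)D_t\zeta+\sum_i\langle g_i,\zeta\,\rd_iF(\theta)\rangle=0.
\]
\end{lemma}

\begin{proof}
Fix $\zeta$, and a cut-off $\zeta_1$ in $U$ equal to $1$ near $\supp\zeta$. Replace $\theta_i$ by $\zeta_1\theta_i$ and $g_i$ by $\zeta_1g_i+\theta_iD_t\zeta_1$, noting that $L^{3/2}\subseteq\X^*$. The equation may now be tested with $J_s\psi$ for any cut-off $\psi$ in $\R\times M$. Since $\theta_i\dv v=0$, we obtain
\[
\iint\psi\,D_tJ_s\theta_i=\langle g_i,J_s\psi\rangle+C_s(v,\theta_i,\psi),
\]
where the time derivative is distributional. The operator $J_s$ maps $L^3$ to $\X$, so the right side is continuous in $\psi\in L^3$. Hence $\rd_tJ_s\theta_i\in L^{3/2}$, and the identity holds for all $\psi\in L^3$.

Choose $\psi=\psi_{i,s}:=\zeta\,\rd_iF(J_s\theta)$ and sum over $i$. The Sobolev chain rule and $\dv v=0$ in $U$ give
\[
-\iint F(J_s\theta)D_t\zeta=\sum_i\big(\langle g_i,J_s\psi_{i,s}\rangle+C_s(v,\theta_i,\psi_{i,s})\big).
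\]
The operators $J_s$ are uniformly bounded on $\X$. So $\psi_{i,s}$ and $J_s\psi_{i,s}$ are bounded in $\X$, and both converge to $\zeta\,\rd_iF(\theta)$ in $L^3$. We conclude by Lemma \ref{lem:comm} and \eqref{eq:weakconv}.
\end{proof}

\section{Proof of the chain rule}\label{sec:rank}
Throughout this section $v$, $f$ and $U$ are as in Theorem \ref{thm:chain}, and all cut-offs are in $U$. We prove a chain rule for general functions of the Gram matrix of $v$ and finitely many test fields.

For $z=(z_0,\dots,z_n)\in(\R^d)^{n+1}$, let $\Gamma(z)=(z_i\cdot z_j)$. We write a symmetric matrix as $\Gamma=(e,\theta,\gamma)$, where $e=\Gamma_{00}$, $\theta_j=\Gamma_{0j}$ and $\gamma_{ij}=\Gamma_{ij}$ for $i,j\ge1$. For $S\subseteq\{0,\dots,n\}$, let $\Gamma_S$ be the corresponding principal submatrix, with $\det\Gamma_\emptyset=1$.

Given a smooth function $F$ on symmetric matrices, put $\widehat F=F\circ\Gamma$, and let $\rd_j\widehat F$ be its gradient in $z_j$. Then $\rd_0\widehat F=\sum_{j=0}^nc_jz_j$, where $c_0=2\rd_eF$ and $c_j=\rd_{\theta_j}F$. We call $F$ \emph{admissible} if, for $1\le j\le n$,
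\begin{equation}\label{eq:adm}
|\widehat F|+|\rd_j\widehat F|\le C(1+|z_0|)^2,\qquad|c_j|+|\rd_j\rd_0\widehat F|\le C(1+|z_0|),\qquad|c_0|+|\rd_0^2\widehat F|\le C,
\end{equation}
uniformly for $z_0\in\R^d$ and for $z_1,\dots,z_n$ in bounded sets. Examples are $F=e$, any smooth $F$ vanishing for large $e$, and any $C_c^\infty$ function of $(\theta,\gamma)$ alone.

Given $\phi_1,\dots,\phi_n\in\T$, write $F[u]=\widehat F(u,\phi_1,\dots,\phi_n)$ and $F_j[u]=\rd_j\widehat F(u,\phi_1,\dots,\phi_n)$. The \emph{defect} in the chain rule is
\begin{equation}\label{eq:defect}
\D(F,\zeta):=\iint F[v]\,D_t\zeta+\langle f,\zeta F_0[v]\rangle+\sum_{j=1}^n\iint\zeta\,F_j[v]\cdot\nb_v\phi_j.
\end{equation}
Equation \eqref{eq:chain} is the statement $\D(e/2,\zeta)=0$.

\begin{lemma}\label{lem:closure}
If $F$ is admissible, then $\zeta F_0[v]\in\X$ and \eqref{eq:defect} is well defined. Suppose further that $F^k$ satisfy \eqref{eq:adm} uniformly in $k$, and that $\widehat F^k\to\widehat F$ pointwise together with first derivatives. Then $\D(F^k,\zeta)\to\D(F,\zeta)$.
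\end{lemma}

\begin{proof}
The integrands in \eqref{eq:defect} are bounded by $C(1+|v|)^3(1+\sum|\nb\phi_j|)$ on $\supp\zeta$. This is integrable by \eqref{eq:hardy3}. By dominated convergence and \eqref{eq:weakconv}, it remains to bound $\|\zeta F_0[v]\|_\X$ in terms of the constants in \eqref{eq:adm}.

The map $u\mapsto F_0[u]$ is pointwise Lipschitz. Let $a\in\T$ and $z=(a,\phi_1,\dots,\phi_n)$. The Leibniz rule gives
\[
\sum_{j=0}^n\nb c_j\otimes z_j=\sum_{j=0}^n(\rd_j\rd_0\widehat F)\nb z_j-\sum_{j=0}^nc_j\nb z_j.
\]
The antisymmetrization of this tensor is $\ud F_0[a]-\sum c_j\,\ud z_j$, and its trace is $\dv F_0[a]-\sum c_j\dv z_j$. Therefore
\begin{multline}\label{eq:F0}
|F_0[a]|+|\ud F_0[a]|+|\dv F_0[a]|\\
\le C\big(|\nb a|+|\ud a|+|\dv a|\big)+C(1+|a|)\Big(1+\sum_j|\nb\phi_j|\Big).
\end{multline}
By \eqref{eq:hardy}, density and weak compactness, $\|\zeta F_0[a]\|_\W\le C(1+\|a\|_\W)$ for all $a\in\W$.

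Now split $F$ into $\rho(e)F$ and $(1-\rho(e))F$. For the first part, $\zeta F_0[v]$ is bounded, so
\[
E_\tau(\zeta F_0[v])\le C\min(E_\tau(v)+\tau,\ \tau^{-1}).
\]
For the second part, the left side of \eqref{eq:F0} vanishes where $|a|\le1$. So $\|\zeta F_0[a]\|_\W\le C\|a\|_\W$, and $E_\tau(\zeta F_0[v])\le CE_\tau(v)$. In both cases \eqref{eq:Etau} gives the required bound.
\end{proof}

The lemma applies to $\rho(e/R^2)F$ as $R\to\infty$. Thus, in proving that a defect vanishes, we may assume that $F$ vanishes for large $e$.

Consider the following two statements. Each is meant for all $n$, all $\phi_1,\dots,\phi_n\in\T$, all admissible $F$ and all cut-offs $\zeta$.
\begin{itemize}
\item[$(\mathrm P_m)$] $\D(F,\zeta)=0$ if $F$ vanishes on $\{\det\Gamma_S\le\delta\}$ for some $\delta>0$ and some $S$ with $|S|=m$, $0\notin S$.
\item[$(\mathrm Q_m)$] The same, with $|S|=m$ and $0\in S$.
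\end{itemize}
The first says that the chain rule holds where $m$ test fields are independent. The second says that it holds where $v$ and $m-1$ test fields are independent.

\begin{lemma}\label{lem:QP}
For $m\ge0$, $(\mathrm Q_{m+1})$ implies $(\mathrm P_m)$.
\end{lemma}

\begin{proof}
The scalars $\theta_j=v\cdot\phi_j$ and $\gamma_{ij}=1_I\,\phi_i\cdot\phi_j$ lie in $\X$. By \eqref{eq:forced} and $\dv v=0$, they satisfy the hypothesis of Lemma \ref{lem:scalar}, with sources
\[
\psi\mapsto\langle f,\psi\phi_j\rangle+\iint\psi\,v\cdot\nb_v\phi_j,\qquad\psi\mapsto\iint1_I\psi\,(\phi_i\cdot\nb_v\phi_j+\phi_j\cdot\nb_v\phi_i).
\]
These belong to $\X^*$ by Lemma \ref{lem:X}. Lemma \ref{lem:scalar} therefore shows that the defect vanishes for every $C_c^\infty$ function of $(\theta,\gamma)$ alone.

Let $F,S,\delta$ be as in $(\mathrm P_m)$. We may assume that $F$ vanishes for large $e$. Since the $\phi_j$ are bounded, we may then assume that $F$ has compact support. On $\{\det\gamma_S>0\}$ define $q=\theta_S^{\mathsf T}\gamma_S^{-1}\theta_S$, with $q=0$ if $m=0$. For a Gram matrix, $e-q=|z_0^\perp|^2$, where $z_0^\perp$ is the component of $z_0$ orthogonal to the $z_j$ with $j\in S$. Put $\lambda_\epsilon(y)=(1-\rho(y/\epsilon))y$ for $0<\epsilon\le1$, and define
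\[
F^\epsilon:=F(q+\lambda_\epsilon(e-q),\theta,\gamma),\qquad F^\flat:=F(q,\theta,\gamma).
\]
Both functions extend smoothly by zero to $\{\det\gamma_S\le0\}$.

The functions $w\mapsto\lambda_\epsilon(|w|^2)$ on $\R^d$ have uniformly bounded second derivatives and converge to $|w|^2$ in $C^1$. Also, $\lambda_\epsilon'$ is uniformly bounded, $z_0^\perp$ is a smooth function of $z$ where $\det\gamma_S>0$, and the $\widehat F^\epsilon$ are supported in a fixed compact subset of that region. Hence the $F^\epsilon$ are uniformly admissible, and $\D(F^\epsilon,\zeta)\to\D(F,\zeta)$ by Lemma \ref{lem:closure}.

By the first paragraph, $\D(F^\flat,\zeta)=0$. Wherever $F^\epsilon\ne F^\flat$, we have
\[
\det\Gamma_{S\cup\{0\}}=(e-q)\det\gamma_S>\epsilon\delta.
\]
So $\D(F^\epsilon-F^\flat,\zeta)=0$ by $(\mathrm Q_{m+1})$. Thus $\D(F^\epsilon,\zeta)=0$, and we let $\epsilon\to0$.
\end{proof}

The other implication rests on the following observation. Where $v$ is independent of $m-1$ test fields, so is a test field approximating $v$, outside a small set. At the exponent $1/3$ this set is just small enough to be cut out.

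\begin{lemma}\label{lem:PQ}
For $m\ge1$, $(\mathrm P_m)$ implies $(\mathrm Q_m)$.
\end{lemma}

\begin{proof}
Let $\mathcal I$ be the linear span of the products $\zeta'\Psi$ of the following kind. The factor $\zeta'$ is a cut-off. The factor $\Psi$ is a smooth function of the Gram matrix of finitely many test fields, and it vanishes whenever the Gram determinant of some fixed $m$ of them is below a fixed positive number. Then $\mathcal I$ is closed under products and under multiplication by cut-offs.

Formula \eqref{eq:defect} makes sense for $\zeta\in\mathcal I$. The Leibniz rule gives $\D(F,\zeta'\Psi)=\D(F\Psi,\zeta')$, where the list of test fields is enlarged on the right. Thus $(\mathrm P_m)$ gives
\begin{equation}\label{eq:ideal}
\D(F,\cdot)=0\ \text{ on }\mathcal I\qquad\text{for every admissible }F.
\end{equation}

For a scalar weight $w$ we write
\[
\D(F,\zeta w)=\iint\zeta F[v]\,D_tw+\mathcal L(F,\zeta;w),
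\]
where $\mathcal L$ is obtained by inserting the undifferentiated factor $w$ in each term of \eqref{eq:defect}. Suppose that $F$ vanishes for large $e$, so that $\zeta F_0[v]\in\X\cap L^\infty$. Suppose that $w_k$, or $w_k-1$, is bounded in $\X\cap L^\infty$. Then dominated convergence, Lemma \ref{lem:X}(1) and \eqref{eq:weakconv} show that
\begin{equation}\label{eq:L}
\mathcal L(F,\zeta;w_k)\to0\quad\text{if $w_k\to0$ in measure on }\supp\zeta\cap\{\Gamma(v,\phi_1,\dots,\phi_n)\in\supp F\}.
\end{equation}

Now let $F,S,\delta,\zeta$ be as in $(\mathrm Q_m)$, with $F=0$ for $e\ge R^2$. Choose a cut-off $\zeta_1=c(t)\xi(x)$ with values in $[0,1]$ and equal to $1$ on $\supp\zeta$. Put
\[
B:=\rho(e/R^2)\big(1-\rho(2\det\Gamma_S/\delta)\big),\qquad b:=\zeta_1B[v].
\]
Then $B$ is admissible and equals $1$ on $\supp F$. Moreover $b\in\X\cap L^\infty$ by Lemma \ref{lem:X}(1), and $b|v|\le2R$. All limits below are taken as $\tau\to0$.

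\emph{Step 1: approximation in space.} Step functions of $t$ with values in $\T$ are dense in $\W$, and $E_\tau(v)\to0$. Since $\min(1,y)^4\le y^2$, we can choose such step functions $a=a_\tau$ with
\[
\|\min(1,|v-a|)\|_4=o(\tau^{1/4}),\qquad\|a\|_\W=o(\tau^{-1/2}).
\]
Let $\beta:=\zeta_1B[a]$. Then $0\le\beta\le1$ and $|b-\beta|\le C\min(1,|v-a|)$. Also $|\nb\beta|\le C(1+|\nb a|+\sum|\nb\phi_j|)$ on $\supp\zeta_1$. Hence
\begin{equation}\label{eq:beta}
\|b-\beta\|_4=o(\tau^{1/4}),\qquad\|\beta\|_\W=o(\tau^{-1/2}).
\end{equation}
It follows that $E_{\tau'}(\beta)\le C\tau'/\tau$ for $\tau'\le\tau$, and $E_{\tau'}(\beta)\le C(E_{\tau'}(b)+\tau/\tau')$ for $\tau'\ge\tau$. By \eqref{eq:Etau}, $\beta$ is bounded in $\X\cap L^\infty$.

At each time $a(t)$ is one of finitely many test fields, so $B[a(t)]$ is one of finitely many functions of the type $\Psi$ above. Consequently, short moving time averages of $\beta$, and of products of its small time translates, belong to $\mathcal I$.

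\emph{Step 2: regularity in time.} Write $\delta_hu(t)=u(t+h)-u(t)$. We claim that
\begin{equation}\label{eq:time}
\sup_{0<h\le\tau}\|\delta_h\beta\|_4=o(\tau^{1/4}).
\end{equation}
Choose any $h=h(\tau)\in(0,\tau]$, and put
\[
\sigma=\delta_h\beta,\qquad w(t)=\frac1h\int_{t-h}^t\sigma(t')^3\,\ud t'.
\]
For small $\tau$ we have $w\in\mathcal I$, so $\D(B,\zeta_1w)=0$ by \eqref{eq:ideal}. This identity reads
\[
\frac1h\iint\sigma^3\,\delta_hb=\iint b\,v\cdot\nb w+\mathcal L(B,\zeta_1;w).
\]
The first term on the right is at most $2R\|\nb(\sigma^3)\|_1\le C\|\sigma\|_4^2\|\nb\beta\|_2$. For the second, $w$ is bounded in $\X\cap L^\infty$. It tends to zero in measure, because $\|\sigma\|_4\le\|\delta_hb\|_4+2\|b-\beta\|_4\to0$. So the second term is $o(1)$ by \eqref{eq:L}. Since $\|\delta_hb-\sigma\|_4\le2\|b-\beta\|_4$, we deduce from \eqref{eq:beta} that
\[
\|\sigma\|_4^4\le o(\tau^{1/4})\|\sigma\|_4^3+o(\tau^{1/2})\|\sigma\|_4^2+o(\tau).
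\]
Young's inequality gives \eqref{eq:time}.

\emph{Step 3: removal of the degenerate set.} Let $\bar\beta(t)=\tau^{-1}\int_0^\tau\beta(t+h)\,\ud h$. It lies in $\mathcal I$ and is bounded in $\X\cap L^\infty$. By \eqref{eq:beta} and \eqref{eq:time},
\[
\|b-\bar\beta\|_4=o(\tau^{1/4}),\qquad\|\nb\bar\beta\|_2=o(\tau^{-1/2}),\qquad\|\rd_t\bar\beta\|_4=\tau^{-1}\|\delta_\tau\beta\|_4=o(\tau^{-3/4}).
\]
Now take $w=(1-\bar\beta)^4$. Then $w-1\in\mathcal I$, so \eqref{eq:ideal} gives
\[
\D(F,\zeta)=\D(F,\zeta w)=\iint\zeta F[v]\,D_tw+\mathcal L(F,\zeta;w).
\]
On the set appearing in \eqref{eq:L} we have $b=1$ and $|v|\le R$. There $w=(b-\bar\beta)^4$, so $\mathcal L(F,\zeta;w)\to0$. For the same reason,
\[
\Big|\iint\zeta F[v]\,D_tw\Big|\le C\|b-\bar\beta\|_4^3\|\rd_t\bar\beta\|_4+C\|b-\bar\beta\|_4^2\|\nb\bar\beta\|_2=o(1).
\]
Therefore $\D(F,\zeta)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
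Any $d+1$ vectors in $\R^d$ have zero Gram determinant. So in the situation of $(\mathrm Q_{d+1})$ we have $\widehat F=0$, and that statement is trivially true. Lemmas \ref{lem:QP} and \ref{lem:PQ} give
\[
(\mathrm Q_{d+1})\Rightarrow(\mathrm P_d)\Rightarrow(\mathrm Q_d)\Rightarrow\dots\Rightarrow(\mathrm Q_1)\Rightarrow(\mathrm P_0).
\]
Since $\det\Gamma_\emptyset=1$, the statement $(\mathrm P_0)$ applies to every admissible $F$. Taking $F=e/2$ gives \eqref{eq:chain}.
\end{proof}

\appendix
\section{Equivalence of Besov-type spaces}\label{app:besov}
\begin{proof}[Proof of Proposition \ref{prop:besov}]
We argue on $\R\times M$; the proof on $M$ is identical. Let $s_k=2^{-k}$, $g_0=u$, and $g_k=u-H_{s_k}u$ for $k\ge1$. For $u\in L^3$ we have $u=\sum_{k\ge0}H_{s_k}g_k$. We must compare $A:=\sum_k2^{k/2}\|g_k\|_3^3$ with $\|u\|_\X^3$.

Suppose that $A<\infty$. For any vector fields $u_k$,
\begin{equation}\label{eq:synth}
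\Big\|\sum_kH_{s_k}u_k\Big\|_4\le C\Big\|\sum_k|u_k|\Big\|_4,\qquad\Big\|\sum_kH_{s_k}u_k\Big\|_\W^2\le C\sum_k2^k\|u_k\|_2^2.
\end{equation}
The first bound follows by duality from (F3) and the $L^{4/3}$ maximal theorem for $P_s$ \cite[Chapter III]{St}. The second follows by duality from the spectral theorem, since $\sum_ks_k(1+\lambda)e^{-2s_k\lambda}\le C$ for $\lambda\ge0$.

Introduce the pointwise frequency envelope
\[
\Lambda_k:=\sup_j2^{-|j-k|/12}\,2^{j/6}|g_j|,\qquad\tau_k:=2^{-2k/3}\Lambda_k.
\]
Then $|g_k|\le2^{-k/6}\Lambda_k$ and $\sum_k\|\Lambda_k\|_3^3\le CA$. The sequence $2^{-k/6}\Lambda_k$ decreases geometrically, so the sum of any subfamily is comparable to its largest term. Given $\tau>0$, split $g_k$ into its restrictions to $\{\tau_k\le\tau\}$ and $\{\tau_k>\tau\}$. Apply the first bound in \eqref{eq:synth} to the former pieces and the second bound to the latter. This gives
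\[
E_\tau(u)\le C\sum_k\iint\Lambda_k^3\min(\tau_k/\tau,\ \tau/\tau_k).
\]
Integrating against $\ud\tau/\tau$, we obtain $\|u\|_\X^3\le CA$.

Conversely, let $u\in\X$, and put $D_k=H_{s_k}-H_{s_{k-1}}$ for $k\ge1$. The spectral theorem gives $\sum\|D_kr\|_2^2\le\|r\|_2^2$ and $\sum2^k\|D_ka\|_2^2\le C\|a\|_\W^2$. By (F3) the $D_k$ are uniformly bounded on $L^\infty$, so interpolation gives $\sum\|D_kr\|_4^4\le C\|r\|_4^4$. Applying these bounds to any decomposition $u=r+a$, we get
\[
\sum_k\iint\min\big(\tau^{-1}|D_ku|^4,\ \tau2^k|D_ku|^2\big)\le CE_\tau(u).
\]
Integration against $\ud\tau/\tau$ gives $\sum2^{k/2}\|D_ku\|_3^3\le C\|u\|_\X^3$. Since $g_k=\sum_{j>k}D_ju$ for $k\ge1$, and $\X\subseteq L^3$, we conclude that $A\le C\|u\|_\X^3$.

On a smooth closed manifold, $(L^4,W^{1,2})_{1/3,3}$ can be computed in finitely many charts. On the torus, Definition \ref{def:besov} is the classical heat characterization of $B^{1/3}_{3,3}$. This proves the last assertion.
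\end{proof}

\section{Smooth points}\label{app:smooth}
We first check that the hypothesis of \cite{IO} implies (b). On a smooth closed manifold, their space is the closure of the smooth fields in the norm
\[
\|u\|_{L^3}+\sup_{0<s\le1}s^{1/3}\|\nb H_su\|_{L^3}.
\]
Standard heat kernel bounds give $\|\Delta_{\mathrm H}H_{2s}u\|_{L^3}\le Cs^{-1/2}\|\nb H_su\|_{L^3}$. Integrating in $s$ shows that this norm controls $s^{-1/6}\|u-H_su\|_{L^3}$. It therefore controls the norm of $(L^3,W^{1,3})_{1/3,\infty}$, and (b) follows.

Now suppose that (b) holds at $x$ and that $p\in L^{3/2}_\loc$. We prove \eqref{eq:local} near $x$ by the argument of \cite{CET,DR,CCFS}. Condition (b) does not depend on the chart. Replacing the coordinate $x^1$ by $\int\sqrt{\det g}\,\ud x^1$, we may assume that the metric satisfies $\det g=1$. With $\Gamma^\ell_{jk}$ now denoting the Christoffel symbols, the equations are
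\[
\rd_jv^j=0,\qquad\rd_tv^\ell+\rd_j(v^jv^\ell)+\Gamma^\ell_{jk}v^jv^k+g^{j\ell}\rd_jp=0.
\]
Let the subscript $\epsilon$ denote mollification in these spatial coordinates. Then $\dv v_\epsilon=0$, and
\[
(\rd_tv_\epsilon+\nb_{v_\epsilon}v_\epsilon+\nb p_\epsilon)^\ell=\rd_jR^{j\ell}+r^\ell,\qquad R^{j\ell}:=v_\epsilon^jv_\epsilon^\ell-(v^jv^\ell)_\epsilon,
\]
where
\[
r^\ell:=\Gamma^\ell_{jk}v_\epsilon^jv_\epsilon^k-(\Gamma^\ell_{jk}v^jv^k)_\epsilon+g^{j\ell}\rd_jp_\epsilon-(g^{j\ell}\rd_jp)_\epsilon.
\]
By the Friedrichs commutator lemma, $r\to0$ in $L^{3/2}_\loc$. By (b) and dominated convergence in $t$, the increments of $v$ over a distance $\epsilon$ are $o(\epsilon^{1/3})$ in space-time $L^3$ near $x$. The identity of \cite{CET} then gives, near $x$,
\[
\|R\|_{L^{3/2}}=o(\epsilon^{2/3}),\qquad\|\rd_jv_\epsilon\|_{L^3}=o(\epsilon^{-2/3}).
\]
Multiply the mollified equation by $\zeta g_{\ell k}v_\epsilon^k$, with $\zeta$ a cut-off supported near $x$, and integrate by parts. The right side tends to zero, and the left side tends to minus the integral in \eqref{eq:local}. This proves \eqref{eq:local} in case (b).

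\end{document}
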